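# An effective Markov trace on a quartic Hecke algebra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We write $\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators of the braid group $B_n$, and $B_\infty=\bigcup B_n$. Let $H$ be a quotient of the group algebra $kB_\infty$ over a commutative ring $k$. As in [13], a *Markov trace* on $H$ is a $k[u,v]$-linear map $\tau$ from $H\otimes k[u,v]$ to a $k[u,v]$-module such that
$$\tau(XY)=\tau(YX),\qquad \tau(X\sigma_n)=u\,\tau(X),\qquad \tau(X\sigma_n^{-1})=v\,\tau(X),\qquad X,Y\in B_n .$$
If the last condition and the variable $v$ are omitted, $\tau$ is a *semi-Markov trace*.

Every transversal link in the standard contact 3-sphere is transversally isotopic to a closed braid [2]. Two braids give the same transversal link if and only if they are related by conjugations and by the moves $X\leftrightarrow X\sigma_n$, $X\in B_n$ [15, 17]. So, once $u$ is inverted, $u^{-n}\tau(X)$ is an invariant of transversal links. Such an invariant is called *effective* if it separates two transversal knots with the same knot type and the same self-linking number (the exponent sum minus the number of strings). By Markov's theorem, a Markov trace can be effective only if $v$ is a zero divisor.

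Orevkov names the search for an effective trace as his main motivation for studying the Funar algebra [13; Remark 2.10], and he continues it in [14]; see also [1]. In all the cases he computed, $v$ is not a zero divisor. Poulain d'Andecy, Thiel and Wagner [16] then proved that no semi-Markov trace on the generic Hecke or BMW algebras is effective.

We show that this approach does succeed if the cubic relation is replaced by the quartic relation
$$\sigma_1^4+\sigma_1^3-\sigma_1-1=0. \tag{1}$$
We construct quotients $Q_n$ of $\mathbb ZB_n$, of finite rank and satisfying (1), and an effective Markov trace $t$ on them with $u=1$, $v=0$. The number $t(X)$ counts certain unitriangular matrices over the field with two elements. It follows that the universal Markov trace on the Hecke algebra of degree $d$ is effective for every $d\ge4$. For $d=2$ it is not effective. The case $d=3$ is not settled here.

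Transversally non-simple knots were found by Birman and Menasco [3] and by Etnyre and Honda [6]. Effective invariants are known from knot Floer homology [12] and from transverse homology [5, 11]. The closest earlier work is Ng's paper [11]. His augmentation numbers also come from actions of braid groups on finite sets, and he shows by computer that those of the "hat" version ($U=0$, $V=1$) are effective. Our trace counts the symmetric augmentations of his "double-hat" version ($U=V=0$), which is not used in the applications in [11]; see §4.3. The new points are that this count is a Markov trace satisfying (1), and that it is effective.

The second point is the harder one. The usual source of small transversally non-simple knots is the negative flype, and $t$ is invariant under it (§4.2). So we need other examples, and we build them from fibres of a Hopf fibration. All the computations are done by hand.

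## 2. Definitions and statement of results

### 2.1. Frames

Let $E$ be an $n$-dimensional vector space over $\mathbb F_2$ with a bilinear form $\langle\,,\rangle$, not necessarily symmetric. A *frame* is a basis $e=(e_1,\dots,e_n)$ of such a space with
$$\langle e_i,e_i\rangle=1,\qquad \langle e_j,e_i\rangle=0\quad\text{for } j>i .$$
The form is part of the data. Up to isomorphism, a frame is the same thing as its Gram matrix $S=(\langle e_i,e_j\rangle)$, which is an arbitrary upper unitriangular matrix.

The form is nondegenerate, so the identity $\langle x,y\rangle=\langle y,\kappa x\rangle$ defines an operator $\kappa$ on $E$. It is an isometry, and its matrix is $S^{-1}S^T$.

For $a=\langle e_i,e_{i+1}\rangle$ we set
$$e\sigma_i=(\dots,\;e_{i+1}+ae_i,\;e_i,\;\dots),\qquad e\sigma_i^{-1}=(\dots,\;e_{i+1},\;e_i+ae_{i+1},\;\dots), \tag{2}$$
where only the positions $i$ and $i+1$ change. These are mutually inverse operations on frames, and they preserve the number $a$. Let $D_n=(\sigma_{n-1}\cdots\sigma_1)^n$ be the full twist. It is central in $B_n$.

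The operations (2) are the mutations of semiorthonormal bases. Parts (a) and (b) below are standard in that theory [4].

**Proposition 2.1.**

*a). The formulas (2) define a right action of $B_n$ on frames.*

*b). $eD_n=(\kappa e_1,\dots,\kappa e_n)$.*

*c). The orbit of $e$ under $\sigma_i$ has two elements if $\langle e_i,e_{i+1}\rangle=0$, and three elements otherwise.*

*Proof.* a). Put $\lambda_xy=y+\langle x,y\rangle x$. For a frame $(x,y,z)$ we have $\langle\lambda_xy,\lambda_xz\rangle=\langle y,z\rangle$. Hence both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ take it to $(\lambda_x\lambda_yz,\lambda_xy,x)$. Distant generators clearly commute.

b). The braid $\sigma_{n-1}\cdots\sigma_1$ takes $e$ to $(y,e_1,\dots,e_{n-1})$, where $\langle e_i,y\rangle=0$ for $i<n$ and $\langle e_n,y\rangle=1$. These equations say that $y=\kappa e_n$. Repeat this $n$ times.

c). The orbits are $(x,y)\mapsto(y,x)\mapsto(x,y)$ and $(x,y)\mapsto(x+y,x)\mapsto(y,x+y)\mapsto(x,y)$. $\square$

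### 2.2. The algebras $Q_n$ and the trace

Let $\mathcal F_n$ be the finite set of all frames with $E=\mathbb F_2^n$, for all forms. Let $\rho_n$ be the permutation representation of $B_n$ on $\mathbb Z\mathcal F_n$, and set $Q_n=\mathbb ZB_n/\ker\rho_n$. This is a free $\mathbb Z$-module of finite rank. By Proposition 2.1(c), the element $(\sigma_1^2-1)(\sigma_1^2+\sigma_1+1)$ vanishes in $Q_n$, and this is (1).

The $B_n$-orbit of a frame of length $n+1$ is isomorphic to the orbit of its first $n$ vectors, and every frame of length $n$ occurs in this way. Hence $Q_n\subset Q_{n+1}$. We set $Q_\infty=\bigcup Q_n$.

For $X\in B_n$, let $\operatorname{Fix}(X)$ be the set of isomorphism classes of frames $e$ such that $eXD_n=e$. We define
$$t_n(X)=|\operatorname{Fix}(X)|=\frac{\operatorname{tr}\rho_n(XD_n)}{|GL_n(\mathbb F_2)|}. \tag{3}$$
Write $eX=(e_1',\dots,e_n')$. By Proposition 2.1(b), $e\in\operatorname{Fix}(X)$ if and only if $\kappa e_i'=e_i$ for all $i$, that is,
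$$\langle e_i',w\rangle=\langle w,e_i\rangle\qquad\text{for all } w\in E,\quad i=1,\dots,n. \tag{4}$$

### 2.3. Statement of the main result

Consider the following elements of $B_{n+1}$:
$$M_n=\sigma_n\sigma_{n-1}^2\sigma_n^2\sigma_{n-1},\qquad N_n=\sigma_n\sigma_{n-1}^{-1}\sigma_n\sigma_{n-1}.$$
For $1\le i<j\le n$ we set
$$C_{ij}^n=(\sigma_j\sigma_{j+1}\cdots\sigma_{n-1})(\sigma_i\sigma_{i+1}\cdots\sigma_{n-2})\in B_n,$$
$$M_{ij}^n=C_{ij}^nM_n(C_{ij}^n)^{-1},\qquad N_{ij}^n=C_{ij}^nN_n(C_{ij}^n)^{-1}.$$
Empty products are equal to $1$, and the superscript $n$ is an index, not an exponent. Let $\beta_0=D_5D_3^{-2}\sigma_4^{-4}\in B_5$. We define $\beta,\beta'\in B_9$ by
$$\beta=\beta_0\,N_{14}^5\,M_{24}^6\,M_{25}^7\,N_{35}^8,\qquad
\beta'=\beta_0\,N_{14}^5\,M_{24}^6\,N_{35}^7\,(\sigma_2^{-1}M_{35}^8\sigma_2).$$

**Theorem 2.2. (Main Theorem)**

*a). The functions $t_n$ are the restrictions of a Markov trace $t:Q_\infty\to\mathbb Z$ with $u=1$, $v=0$. In particular, $t$ is an invariant of transversal links.*

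*b). This invariant is effective. The closures of $\beta$ and $\beta'$ are isotopic oriented knots with self-linking number $11$, whereas $t(\beta)=5$ and $t(\beta')=4$.*

The proof occupies §3. For $d\ge2$, let $k=\mathbb Z[c_1,\dots,c_{d-1}]$. The *Hecke algebra of degree $d$* is
$$H^{(d)}=kB_\infty/(\sigma_1^d+c_{d-1}\sigma_1^{d-1}+\dots+c_1\sigma_1-1).$$
Its *universal* Markov (or semi-Markov) trace is the quotient map by the defining relations of such a trace.

**Corollary 2.3.** *For every $d\ge4$, the universal Markov trace and the universal semi-Markov trace on $H^{(d)}$ give effective invariants. The element $v$ is a zero divisor on the target of the former.*

*Proof.* Specialize the defining polynomial to $(\sigma_1^4+\sigma_1^3-\sigma_1-1)(\sigma_1+1)^{d-4}$, and $(u,v)$ to $(1,0)$. Then $t$ factors through both universal traces. So they separate $\beta$ from $\beta'$, even after $u$ is inverted. For the universal Markov trace $\tau$, Markov's theorem gives $(uv)^r\tau(\beta-\beta')=0$ for some $r$, while $u^r\tau(\beta-\beta')\ne0$. $\square$

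The next two statements are proved in §4.2 and §4.3.

**Corollary 2.4.** *For every $r$ there are $r+1$ transversal knots with the same knot type and self-linking number on which $t$ takes distinct values. No two of them are related by a sequence of transversal isotopies, negative flypes, and insertions of $\sigma_i^{\pm6}$ into braid words.*

**Corollary 2.5.** *The degree $0$ double-hat transverse homology of [11] is an effective invariant.*

## 3. Proof of Main Theorem

Part (a) is linear algebra (§3.1). The idea of Part (b) is as follows. The closure of $\beta_0$ consists of five fibres of a Hopf fibration, three of them oriented against the other two. Each further factor of $\beta$ or $\beta'$ inserts a small tangle along an arc joining two fibres. In both cases the four arcs project to an embedded path in the base sphere. Any two such paths are isotopic, so the two knots are isotopic (§3.3). On the other hand, each tangle imposes at most one equation on the frames in $\operatorname{Fix}(\beta_0)$, and the equations are different in the two cases (§3.2).

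The phenomenon that smooth symmetries of a union of Hopf fibres need not be realized by contact isotopies appears, for Legendrian links, in Mishachev's work [10].

### 3.1. Easy part: $t$ is a Markov trace

**Lemma 3.1.** *If (4) holds for all values of $i$ except possibly one, then it holds for all $i$.*

*Proof.* The frames $\kappa(eX)$ and $e$ agree outside one position, say the $i$-th. But $e_i$ is the only nonzero vector $x$ such that $\langle e_j,x\rangle=0$ for $j>i$ and $\langle x,e_j\rangle=0$ for $j<i$. $\square$

Let $\operatorname{sh}$ be the shift $\sigma_i\mapsto\sigma_{i+1}$.

**Proposition 3.2.** *For $X\in B_n$ and $Y\in B_m$ we have $t_{n+m-1}(X\operatorname{sh}^{n-1}Y)=t_n(X)\,t_m(Y)$.*

*Proof.* Let $e$ be a frame of length $l=n+m-1$. Put
$$(f_1,\dots,f_n)=(e_1,\dots,e_n)X,\qquad (h_n,\dots,h_l)=(f_n,e_{n+1},\dots,e_l)Y .$$
Then $eX\operatorname{sh}^{n-1}Y=(f_1,\dots,f_{n-1},h_n,\dots,h_l)$. By Lemma 3.1 it suffices to consider (4) for $i\ne n$.

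Let $i<n$. For $w$ in the span of $e_1,\dots,e_n$, the equations say that $(e_1,\dots,e_n)\in\operatorname{Fix}(X)$, again by Lemma 3.1. For $w=e_j$ with $j>n$, they say that
$$\langle f_i,e_j\rangle=0,\qquad i<n<j. \tag{5}$$

Let $i>n$. For $w$ in the span of $f_n,e_{n+1},\dots,e_l$, the equations say that $(f_n,e_{n+1},\dots,e_l)\in\operatorname{Fix}(Y)$. For $w=f_j$ with $j<n$, they give (5) once more.

The Gram matrices of $(e_1,\dots,e_n)$ and of $(f_n,e_{n+1},\dots,e_l)$ can be chosen independently. Together with (5), they determine the Gram matrix of $e$. $\square$

*Proof of Theorem 2.2(a).* By (3), $t_n$ extends to a linear function on $Q_n$. It is a trace because $D_n$ is central. Since $D_2=\sigma_1^2$, Proposition 2.1(c) gives
$$t_2(\sigma_1^m)=[\,m\equiv0 \bmod 2\,]+[\,m\equiv1\bmod 3\,], \tag{6}$$
where a bracket equals $1$ if the condition holds and $0$ otherwise. Thus $t_2(1)=t_2(\sigma_1)=1$ and $t_2(\sigma_1^{-1})=0$. By Proposition 3.2, for $X\in B_n$ we obtain
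$$t_{n+1}(X)=t_{n+1}(X\sigma_n)=t_n(X),\qquad t_{n+1}(X\sigma_n^{-1})=0. \qquad\square$$

### 3.2. Computation of $t(\beta)$ and $t(\beta')$

**Lemma 3.3.** *Let $X,C\in B_n$ with $n\ge2$. Deleting the last vector of a frame gives a bijection*

*a) from $\operatorname{Fix}(XCN_nC^{-1})$ onto $\operatorname{Fix}(X)$;*

*b) from $\operatorname{Fix}(XCM_nC^{-1})$ onto the set of those $e\in\operatorname{Fix}(X)$ for which the last two vectors $x,y$ of $eC$ satisfy $\langle x,y\rangle=1$.*

*Proof.* Let $W$ be $M_n$ or $N_n$. Consider a frame $(e,g)=(e_1,\dots,e_n,g)$, and write
$$eXC=(f_1,\dots,f_{n-2},x,y),\qquad (e,g)XCWC^{-1}=(e_1',\dots,e_n',g').$$
Put $a=\langle x,y\rangle$, $b=\langle y,g\rangle$, $c=\langle x,g\rangle$. For a given $e$, the numbers $\langle f_i,g\rangle$, $b$, $c$ are arbitrary, and they determine $(e,g)$ up to isomorphism.

The vector $g'$ is the last vector obtained by applying $W$ to the triple $(x,y,g)$. So the last of the equations (4), namely $\langle g',w\rangle=\langle w,g\rangle$, is equivalent to
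$$\langle f_i,g\rangle=0\ \text{ for all } i,\qquad \big(\langle g',x\rangle,\langle g',y\rangle,\langle g',g\rangle\big)=(c,b,1). \tag{7}$$
Using (2), we find $g'$ and its three products in each case.

| $(a,b,c)$ | $(c,b,1)$ | $g'$ for $M_n$ | products | $g'$ for $N_n$ | products |
|---|---|---|---|---|---|
| 000 | 001 | $y$ | 010 | $x$ | 100 |
| 100 | 001 | $y$ | 010 | $x$ | 110 |
| 010 | 011 | $g$ | 001 | $x$ | 100 |
| 110 | 011 | $y$ | **011** | $x+y+g$ | 100 |
| 001 | 101 | $y$ | 010 | $x+g$ | 100 |
| 101 | 101 | $x+y+g$ | 100 | $x+g$ | 110 |
| 011 | 111 | $x+g$ | 100 | $x+y+g$ | **111** |
| 111 | 111 | $g$ | 001 | $x$ | **111** |

For $W=N_n$, every $e$ has exactly one extension satisfying (7). For $W=M_n$, there is exactly one if $a=1$, and none if $a=0$.

Assume that (7) holds. Then $M_n$ takes $(x,y,g)$ to $(x,\,y+g,\,g')$, and $N_n$ takes it to $(x+g,\,y+g,\,g')$. In either case, the first $n$ vectors of $(e,g)XCW$ are congruent modulo $g$ to the vectors of $eXC$ and have the same Gram matrix. Therefore
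$$(e_1',\dots,e_n')\equiv eX \pmod g .$$

Now consider (4) for $i\le n$. For $w=g$ it holds automatically, because
$$\langle e_i',g\rangle=\langle g',e_i'\rangle=0=\langle g,e_i\rangle .$$
For $w$ in the span of $e$ we have $\langle g,w\rangle=0$, so these equations say exactly that $e\in\operatorname{Fix}(X)$.

Finally, if $e\in\operatorname{Fix}(X)$, then $eX$ and $e$ are isomorphic frames. Hence $a$ is also the product of the last two vectors of $eC$. $\square$

We write $a_{ij}=\langle e_i,e_j\rangle$.

**Lemma 3.4.** *The set $\operatorname{Fix}(\beta_0)$ consists of the $16$ frames with $a_{ij}=0$ for all $i\le3<j$, and of seven more. These seven have $a_{45}=0$ and $a_{i4}=a_{i5}=\ell_i$ for $i\le3$, with the following values.*

| $(a_{12},a_{13},a_{23})$ | 000 | 000 | 000 | 101 | 110 | 011 | 111 |
|---|---|---|---|---|---|---|---|
| $(\ell_1,\ell_2,\ell_3)$ | 110 | 101 | 011 | 111 | 011 | 110 | 101 |

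*Proof.* Write $S=\begin{pmatrix}S_1&L\\0&S_2\end{pmatrix}$ with diagonal blocks of sizes $3$ and $2$. Then $\kappa=S^{-1}S^T=\Phi K\Psi$, where
$$\Phi=\begin{pmatrix}1&\varphi\\0&1\end{pmatrix},\qquad K=\begin{pmatrix}\kappa_1&0\\0&\kappa_2\end{pmatrix},\qquad \Psi=\begin{pmatrix}1&0\\ \psi&1\end{pmatrix},$$
$$\kappa_i=S_i^{-1}S_i^T,\qquad \varphi=S_1^{-1}L,\qquad \psi=(S_2^T)^{-1}L^T .$$

The condition $e\beta_0D_5=e$ means that $eD_5^2=eD_3^2\sigma_4^4$. By Proposition 2.1(b), this is $\kappa^2=K^2$. Since $\Phi^2=\Psi^2=1$, it can be rewritten as $\Psi\Phi=(K^{-1}\Phi K)(K\Psi K^{-1})$, or
$$\begin{pmatrix}1&\varphi\\ \psi&1+\psi\varphi\end{pmatrix}=\begin{pmatrix}1+\varphi'\psi'&\varphi'\\ \psi'&1\end{pmatrix},\qquad \varphi'=\kappa_1^{-1}\varphi\kappa_2,\quad \psi'=\kappa_2\psi\kappa_1^{-1}.$$
Thus $e\in\operatorname{Fix}(\beta_0)$ if and only if
$$\kappa_1\varphi=\varphi\kappa_2,\qquad \kappa_2\psi=\psi\kappa_1,\qquad \psi\varphi=0,\qquad \varphi\psi=0. \tag{8}$$
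These equations hold if $L=0$, which gives $16$ frames.

Let $L\ne0$. The last equation in (8) says that $L(S_2^T)^{-1}L^T=0$. Its diagonal entries give
$$a_{i4}+a_{i5}+a_{45}a_{i4}a_{i5}=0,\qquad i\le3 .$$
Hence $a_{45}=0$, and both columns of $L$ are equal to one vector $\ell\ne0$. Conversely, this implies $\varphi\psi=0$ and $\kappa_2=1$. Put $h=S_1^{-1}\ell$. Each of the first two equations in (8) becomes $(S_1+S_1^T)h=0$, and the third becomes $h^TS_1h=0$.

If $S_1=1$, then $\ell=h$ is any vector with exactly two nonzero entries. If $S_1\ne1$, the only nonzero vector in the kernel of $S_1+S_1^T$ is $h=(a_{23},a_{13},a_{12})^T$. For this vector,
$$h^TS_1h=a_{12}+a_{13}+a_{23}+a_{12}a_{13}a_{23},\qquad \ell=(a_{23},\;a_{13}+a_{12}a_{23},\;a_{12})^T .$$
This gives the last four columns of the table. $\square$

**Proposition 3.5.** *$t(\beta)=5$ and $t(\beta')=4$.*

*Proof.* By (2), the last two vectors of $eC_{ij}^n$ are $e_i$ and $e_j$. Those of $e\sigma_2^{-1}C_{35}^8$ are $e_2+a_{23}e_3$ and $e_5$. We apply Lemma 3.3 four times to each braid and obtain
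$$t(\beta)=\big|\{e\in\operatorname{Fix}(\beta_0): a_{24}=a_{25}=1\}\big|,$$
$$t(\beta')=\big|\{e\in\operatorname{Fix}(\beta_0): a_{24}=a_{25}+a_{23}a_{35}=1\}\big|.$$
In the table of Lemma 3.4, five columns have $\ell_2=1$. Exactly one of these five has $a_{23}\ell_3\ne0$. $\square$

### 3.3. Geometric part: the closures of $\beta$ and $\beta'$ are isotopic

We place closed braids in the solid torus $(\mathbb R/2\pi\mathbb Z)\times\mathbb C$ with coordinates $(\theta,\xi)$. The planes $\theta=\mathrm{const}$ are called *pages*. The base points $x_1<x_2<\cdots$ are real, and words are read in the order of increasing $\theta$. The generator $\sigma_i$ is a counterclockwise half turn, so its left point moves through the lower half-plane.

A *bridge* of an oriented link is an oriented embedded arc which meets the link only at its ends, together with a normal vector field which is the positive tangent of the link at both ends. A neighbourhood of a bridge is identified with a ball containing two parallel upward strings, joined by a horizontal segment going from left to right. This identification preserves the orientation of space and is unique up to isotopy. So we may *insert* a 2-string tangle along a bridge. An oriented arc in a page which joins two strings of a closed braid is a bridge, with the normal field pointing in the direction of increasing $\theta$.

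We regard $M_n$ and $N_n$ as braids on the strings $n-1$, $n$, $n+1$. Closing up their last string gives 2-string tangles $\bar M$ and $\bar N$. Both braids induce 3-cycles, so each tangle has no closed component and interchanges its two strings.

Let $\gamma_{ij}$ be the arc from $x_i$ to $x_j$ in the lower half-plane. Let $\gamma_{25}'$ be the arc from $x_2$ to $x_5$ which passes above $x_3$ and below $x_4$. Let $L_0$ be the closure of $\beta_0$, and fix small numbers $0<\theta_1<\theta_2<\theta_3<\theta_4$.

**Lemma 3.6.** *The closures of $\beta$ and $\beta'$ are obtained from $L_0$ by the following insertions.*

| page | $\theta_1$ | $\theta_2$ | $\theta_3$ | $\theta_4$ |
|---|---|---|---|---|
| $\beta$ | $\bar N$ along $\gamma_{14}$ | $\bar M$ along $\gamma_{24}$ | $\bar M$ along $\gamma_{25}$ | $\bar N$ along $\gamma_{35}$ |
| $\beta'$ | $\bar N$ along $\gamma_{14}$ | $\bar M$ along $\gamma_{24}$ | $\bar N$ along $\gamma_{35}$ | $\bar M$ along $\gamma_{25}'$ |

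*Both closures are knots.*

*Proof.* Consider the closure of $XCWC^{-1}$, where $X,C\in B_n$ and $W$ is $M_n$ or $N_n$. The part of the last string outside $W$ can be shrunk across the braid axis, which turns $W$ into $\bar W$. We then cancel $C$ against $C^{-1}$, dragging the tangle along. The result is the closure of $X$ with $\bar W$ inserted along the arc which $C$ carries to $[x_{n-1},x_n]$. This arc is $\gamma_{ij}$ for $C=C_{ij}^n$, and it is $\gamma_{25}'$ for $C=\sigma_2^{-1}C_{35}^n$.

Outside the pages occupied by $CWC^{-1}$, this isotopy does not move a solid torus containing the first $n$ strings. So we can treat the four factors in turn, from the last to the first, without disturbing the tangles already inserted.

The link $L_0$ has five components, and the bridges join them in the order $1,4,2,5,3$. Each insertion therefore merges two components. $\square$

**Proposition 3.7.** *The closures of $\beta$ and $\beta'$ are isotopic oriented knots.*

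*Proof.* By Lemma 3.6, it is enough to find an ambient isotopy which takes $L_0$ to itself and the bridges $\gamma_{14},\gamma_{24},\gamma_{25},\gamma_{35}$ of the first row to the bridges $\gamma_{14},\gamma_{24},\gamma_{25}',\gamma_{35}$ of the second row.

We view $S^3$ as the set of rays in $\mathbb C^2$. The solid torus is embedded in it in the standard way, as the complement of the circle $z=w$, by
$$(z,w)=(\xi+e^{i\theta},\ \xi-e^{i\theta}).$$
Let $Z$ be the vector field generating the free circle action $(z,w)\mapsto(e^{is}z,e^{-is}w)$. The quotient map is the Hopf fibration
$$p:S^3\to\mathbb C\cup\{\infty\},\qquad p=\frac{1+\zeta}{1-\zeta},\qquad \zeta=w/\bar z .$$
Put $\eta=e^{-i\theta}\xi=x+iy$. Then $\zeta=e^{2i\theta}(\eta-1)/(\bar\eta+1)$, and hence
$$p=r_\theta\Big(\frac{x}{1-iy}\Big),\qquad d\theta(Z)=x. \tag{9}$$
Here $r_\theta$ is the rotation $\zeta\mapsto e^{2i\theta}\zeta$ of the base. It preserves the left and right half-planes, and $r_\theta(0)=-i\tan\theta$.

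**Step 1.** *Choose $x_1<x_2<x_3$ close to $-1$ and $x_4<x_5$ close to $1$. Then the union of the fibres over these five points, oriented by increasing $\theta$, is $L_0$.*

The fibre over a real number $q\ne0$ is the curve $\xi=q\cos\theta+iq^{-1}\sin\theta$. Indeed, $\zeta=(q-1)/(q+1)$ along this curve. For $q=\pm1+\varepsilon$ we obtain
$$\xi=\pm e^{i\theta}+\varepsilon e^{-i\theta}+O(\varepsilon^2).$$
So the two clusters of points go once counterclockwise around each other, while each cluster makes one clockwise turn about its centre. In $D_5$ each cluster would make one counterclockwise turn instead. Hence the braid is $D_5D_3^{-2}\sigma_4^{-4}$.

**Step 2.** *The bridges in each row of Lemma 3.6 can be chosen so that $p$ embeds each of them, and so that their images form a smooth embedded path with consecutive vertices $x_1,x_4,x_2,x_5,x_3$.*

The map $x+iy\mapsto x/(1-iy)$ is a diffeomorphism of each of the half-planes $x<0$ and $x>0$ onto itself, and it is the identity on the real axis. It preserves the sign of the imaginary part on the right half-plane and reverses it on the left one.

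Let $\alpha$ be an embedded arc in the base from $x_i$ to $x_j$, where $i\le3<j$, which avoids the other three points. Suppose that $\alpha$ meets the imaginary axis only at $r_\theta(0)$, and that it coincides with $r_\theta(\mathbb R)$ near this point. By (9), the two halves of $\alpha$ lift to the page $\theta$. The lifts join smoothly at $\eta=0$, along the real $\eta$-axis. They form an arc which $p$ maps diffeomorphically onto $\alpha$.

Let $\alpha_{ij}$ be such an arc which passes above the points $x_l$ with $i<l\le3$, and below $x_4$ if $j=5$. For small $\theta$, its lift is isotopic to $\gamma_{ij}$, by the rule of signs above. Likewise, an arc $\alpha_{25}'$ which passes below both $x_3$ and $x_4$ lifts to $\gamma_{25}'$.

The crossing points $-i\tan\theta_k$ go down the imaginary axis as $k$ increases. Hence each of the two systems
$$\alpha_{14},\ \alpha_{24},\ \alpha_{25},\ \alpha_{35}\qquad\text{and}\qquad \alpha_{14},\ \alpha_{24},\ \alpha_{35},\ \alpha_{25}'$$
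can be drawn with the arcs lying one below another in the order listed, so that they meet only at common ends. We adjust their directions at these ends to make each path smooth.

**Step 3.** *Along each of the eight bridges, the normal field makes half a turn relative to $Z$, and the direction of this half turn is always the same.*

The field $Z$ is nowhere tangent to a bridge, since $p$ is an immersion on it. By (9), $Z$ points to the negative side of the page on the left half of a bridge and to the positive side on the right half. It is tangent to the page only at $\eta=0$. So the direction of the half turn is determined by the germ of the bridge at $\eta=0$. The flow $(z,w)\mapsto e^{is}(z,w)$ preserves $Z$ and $\eta$ and shifts $\theta$. It therefore identifies all these germs.

**Step 4.** *Construction of the isotopy.*

There is an ambient isotopy of the base sphere which takes the first path to the second one, with each vertex $x_i$ ending at $x_i$. We lift it to an isotopy of $S^3$ commuting with the circle action. At the end, each component of $L_0$ is mapped to itself with its orientation preserved, and corresponding bridges of the two systems have the same projection.

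Trivialize the fibration over the path. A system of disjoint lifts of the four edges is then a collection of four circle-valued functions, one on each edge, with distinct values at the three interior vertices. It is determined by one initial value, the derivatives of the four functions, and three jumps in $(0,2\pi)$. So the space of such systems is connected.

We can therefore move one system to the other through disjoint arcs transverse to $Z$, whose ends slide along $L_0$. This motion extends to an ambient isotopy preserving $L_0$. By Step 3, the normal fields of corresponding bridges then agree up to homotopy. $\square$

The exponent sums of $\beta_0$, $M_n$, $N_n$ are $4$, $6$, $2$. Hence $\beta$ and $\beta'$ both have exponent sum $20$ and self-linking number $20-9=11$. Together with Propositions 3.5 and 3.7, this proves Theorem 2.2(b).

## 4. The transversal link invariant $t$

### 4.1. Some general properties

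**Proposition 4.1.**

*a). $t=1$ on the closure of the trivial 1-braid, and $t=0$ on every negative stabilization.*

*b). If $L_m$ is the closure of $X\sigma_i^m$, then*
$$t(L_{m+4})+t(L_{m+3})=t(L_{m+1})+t(L_m),\qquad t(L_{m+6})=t(L_m).$$

*c). $t$ is multiplicative under connected sum.*

*Proof.* These follow from Theorem 2.2(a), Proposition 2.1(c), and Proposition 3.2 respectively. $\square$

**Example 4.2.** By (6), the values of $t(\sigma_1^m)$ for $m=0,\dots,5$ are $1,1,1,0,2,0$. If $\omega$ is a primitive cube root of unity, then
$$t(\sigma_1^m)=\tfrac56+\tfrac12(-1)^m+\tfrac13\omega^{m-1}+\tfrac13\bar\omega^{\,m-1}.$$
All four roots of (1) occur here, so $t$ satisfies no such relation of smaller degree.

### 4.2. Negative flypes

Following [9], we say that the braids
$$X_m=A\sigma_n^mB\sigma_n^{-1},\qquad X_m'=A\sigma_n^{-1}B\sigma_n^m,\qquad A,B\in B_n,$$
are related by a *negative flype*. Their closures have the same link type and self-linking number. For $m=-1$ the braids are equal. For $m=1$ they are also related by a positive flype, so their closures are transversally isotopic [9; §2.1].

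**Proposition 4.3.** *We have $t(X_m)=t(X_m')$ for all $m$. The same is true for every Markov trace on $H^{(3)}$ for which $u$ acts invertibly.*

*Proof.* Let $e\in\operatorname{Fix}(X_m)$. Let $x,g$ be the last two vectors of $eA$, so that $g=e_{n+1}$. Let $h$ be the last vector of $eA\sigma_n^m$. Then $h$ is the $n$-th vector of $eX_m$, and (4) gives $\langle h,g\rangle=\langle g,e_n\rangle=0$.

Inspection of the two orbits in Proposition 2.1(c) shows that $\langle h,g\rangle=0$ if and only if $eA\sigma_n^m=eA\sigma_n^{-1}$. Therefore
$$t(X_m)=\nu_0\,[\,2\mid m+1\,]+\nu_1\,[\,3\mid m+1\,],$$
where $\nu_a$ is the number of frames in $\operatorname{Fix}(X_{-1})$ with $\langle x,g\rangle=a$. In particular, $\nu_0=t(X_1)$ and $\nu_0+\nu_1=t(X_{-1})$.

The braid $X_m'$ is conjugate to $B\sigma_n^mA\sigma_n^{-1}$, so a formula of the same shape holds for it. Since $t(X_{\pm1})=t(X_{\pm1}')$, the coefficients are the same.

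For a Markov trace $\tau$ on $H^{(3)}$, we have $\tau(X_m)=\tau(X_m')$ for $m=\pm1$. For $m=0$ both sides equal $v\,\tau(AB)$. The cubic relation then gives the equality for all $m$. $\square$

*Proof of Corollary 2.4.* For $i=0,\dots,r$, take the connected sum of $i$ copies of the closure of $\beta$ and $r-i$ copies of the closure of $\beta'$. These knots have the same type and self-linking number, and $t$ takes the value $5^i4^{r-i}$ on the $i$-th one. By Propositions 4.1(b) and 4.3, all the listed operations preserve $t$. $\square$

**Remark 4.4.** Transversal knots with equal classical invariants which are not related by negative flypes were already known among cables of torus knots [8]; see [9; §2.1]. Proposition 4.3 shows that examples of this kind are needed for any effective Markov trace on the cubic Hecke algebra. We do not know whether the universal trace on $H^{(3)}$ separates $\beta$ from $\beta'$.

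### 4.3. Relation between $t$ and transverse homology

We recall the definition from [11; §2], with signs omitted since we work over $\mathbb F_2$. The group $B_n$ acts on polynomials in variables $a_{ij}$, $i\ne j$. The generator $\sigma_k$ interchanges $a_{k,k+1}$ and $a_{k+1,k}$, fixes the variables that do not involve $k$ or $k+1$, and for $i\ne k,k+1$ acts by
$$a_{ki}\mapsto a_{k+1,i}+a_{k+1,k}a_{ki},\qquad a_{k+1,i}\mapsto a_{ki},$$
$$a_{ik}\mapsto a_{i,k+1}+a_{ik}a_{k,k+1},\qquad a_{i,k+1}\mapsto a_{ik}.$$
A braid $X\in B_n$, regarded as an element of $B_{n+1}$, acts by
$$a_{i,n+1}\mapsto\sum_l\Phi^L_{il}\,a_{l,n+1},\qquad a_{n+1,i}\mapsto\sum_l a_{n+1,l}\,\Phi^R_{li}.$$
This defines matrices $\Phi^L$ and $\Phi^R$. Let $A_\ge$ and $A_\le$ be the lower and upper unitriangular matrices with off-diagonal entries $a_{ij}$.

Suppose that the closure of $X$ is a knot. The ring homomorphisms from its degree $0$ double-hat transverse homology to $\mathbb F_2$ are the solutions $a_{ij}\in\mathbb F_2$ of
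$$A_\ge=\Phi^LA_\le,\qquad A_\le=A_\ge\Phi^R. \tag{10}$$
Their number is an invariant of the transversal knot [11].

**Proposition 4.5.** *The solutions of (10) with $a_{ij}=a_{ji}$ for all $i,j$ are in bijection with $\operatorname{Fix}(X)$. The number of all solutions is congruent to $t(X)$ modulo $2$.*

*Proof.* The involution $a_{ij}\leftrightarrow a_{ji}$ commutes with the braid action. It interchanges $\Phi^L$ with $(\Phi^R)^T$, and $A_\ge$ with $A_\le^T$. So it interchanges the two equations (10) up to transposition, and it acts on their solutions. It remains to identify its fixed points.

Let $a_{ij}=a_{ji}$, and let $e$ be a frame with Gram matrix $S=A_\le$. The action above is then the action (2) on Gram matrices. Adding an $(n+1)$-st vector to $e$, we see that the rows of $\Phi^L$ are the coordinates of the vectors of $eX$ in the basis $e$. Both equations (10) reduce to $S^T=\Phi^LS$, which is (4). $\square$

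*Proof of Corollary 2.5.* By Proposition 4.5 and Theorem 2.2(b), the number of solutions of (10) is odd for $\beta$ and even for $\beta'$. $\square$
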